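# Non-Universal Transients and a Proof of Short-Time Universality for Monte Carlo Algorithms in the Large-$n$ Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $O(n)$ ferromagnets quenched from an uncorrelated state to the critical region and evolved by single-spin Monte Carlo algorithms. For $n\to\infty$ we prove that the magnetization obeys one scaling law for Metropolis, heat-bath and more general acceptance rules, for a broad class of step-length distributions, and for random or sequential updating. The algorithm enters through two constants only, also in finite systems and near $T_c$. For finite-range couplings in three dimensions, $m(t)\sim t^{1/4}$. The same exponent holds for complete heat-bath resampling in checkerboard order, although the algorithms differ qualitatively at early times.

When a ferromagnet is quenched from high temperature to its critical point, a small initial magnetization $m_0$ does not simply decay. Janssen, Schaub and Schmittmann [1] found that under relaxational dynamics it first grows as

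$$m(t)\sim m_0\,t^{\theta},\tag{1}$$

with an exponent independent of the equilibrium ones. This regime has become a standard route to critical exponents [2,3] and is still being tested [4]. Its theory is formulated for Langevin equations. For these the large-$n$ limit is solvable, with $\theta=(4-d)/4$ for $2<d<4$ [1], and the solution extends to finite systems [5], long-range couplings [6] and aging [7].

Simulations use different dynamics, and they start far from equilibrium. Following a comparison by Okano et al. [8], Ritschel and Czerner [9] examined the consequences for the two-dimensional Ising model. They calculated the limiting temperature $T_l$ below which the first updates increase $m$. It lies above $T_c$ for the heat-bath (HB) algorithm and below $T_c$ for the Metropolis (ME) algorithm. Nevertheless, seven simulated profiles for different algorithms, lattices and updating schemes collapsed after a rescaling of the axes. To our knowledge, no such collapse has been proved in any model with $\theta\ne0$.

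Closed equations for ME dynamics do exist in other settings. Bonilla et al. [10] obtained them for the spherical spin glass and identified the acceptance rate as the quantity governing relaxation. Rigorous limits for high-dimensional ME chains were derived in Refs. [11,12]. Our equations of motion follow the idea of these works. The new task is to control them over diverging times at a critical point.

This Letter addresses three questions. Does every algorithm in a natural class produce (1), with the same exponent and a nonzero amplitude? Is the collapse asymptotically exact? Is the temperature above which $m$ never rises independent of the algorithm?

For $n\to\infty$ we prove that the answers are yes, yes and no. The main result is Eq. (13). Our algorithms include rules that reduce at $n=1$ to those of Ref. [9], but the proof does not cover finite $n$.

We place spins $S_x\in\mathbb R^n$, $|S_x|^2=n$, on a torus of $L^d$ sites. The energy is $-\frac12\sum J_{x-y}S_x\cdot S_y$, and the local fields are $h_x=\sum_yJ_{x-y}S_y$. The couplings are nonnegative, even and summable. They are summed over periodic images, and the self-coupling is dropped. For $\omega_k=\sum_xJ_x(1-\cos k\cdot x)$ we assume:

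- $\omega_k>0$ for $k\neq0$, and its derivatives of order $i=1,2$ are $O(|k|^{\sigma-i})$.
- $\omega_k/\Omega(k)\to1$ as $k\to0$, where $\Omega$ is continuous, positive for $k\ne0$, and homogeneous of degree $\sigma\le2$.
- The exponent $\alpha=d/\sigma-1$ lies in $(0,1)$.

This covers connected finite-range couplings on every three-dimensional Bravais lattice ($\alpha=1/2$). It also covers $J_x=|x|^{-d-\sigma}$ with $d/2<\sigma<\min(d,2)$.

Brackets $\langle\cdot\rangle$ denote the average over wave vectors, and $\langle\cdot\,;E\rangle$ is the contribution of a set $E$. The total coupling $\bar J=\langle\omega\rangle$ is the mean-field critical temperature, whereas $T_c^{-1}=\langle1/\omega\rangle$ at $L=\infty$. We write $v_0=\sum_xJ_x^2$. For unit couplings to $z$ neighbors, $\bar J=v_0=z$.

An update proposes a uniformly random point of the sphere at distance $\ell$ from $S_x$:

$$S_x'=(1-\ell^2/2n)\,S_x+\ell\,(1-\ell^2/4n)^{1/2}\xi ,$$

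where $\xi\perp S_x$ is a random unit vector. The step length is drawn afresh each time. Its law converges as $n\to\infty$ to a law on $(0,\infty)$, with bounded fourth moments. An example is reflection in a random hyperplane [13]. It is the Ising spin flip for $n=1$, and for $n\to\infty$ it gives $\ell=2|Y|$ with $Y$ standard normal.

The proposal is accepted with probability $a(X)$, where $X$ is the energy change divided by $T$. Detailed balance means that $\tilde a(X)=e^{X/2}a(X)$ is even. We require $a$ to be positive, Lipschitz and nonincreasing, and $\tilde a$ to be nonincreasing for $X>0$. Both the ME rule $\min(1,e^{-X})$ and the HB rule $1/(1+e^X)$ qualify. Sites may be visited in any order, independent of the spins, that gives each of them $nt+o(n)$ attempts by time $t$.

Initially the spins are independent, in a field along a vector $\eta$ with $|\eta|^2=n$. The field is chosen so that their mean is $m_0\eta$, with $0\le m_0\le\frac12$. We set $m_x=S_x\cdot\eta/n$. The limit $n\to\infty$ is always taken first.

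Let $u=h_x\cdot S_x/n$ and $v=|h_x|^2/n-u^2$. The projections of $\xi$ on finitely many vectors of length $O(\sqrt n)$ become jointly Gaussian. Given $\ell$, therefore, $X$ becomes Gaussian with mean $\ell^2u/2T$ and variance $\ell^2v/T^2$. With respect to this limiting law, define

$$\gamma=\mathbb E[\ell^2a(X)],\qquad g=-T^{-1}\,\mathbb E[\ell^2a'(X)],\qquad T_e=\gamma/2g .\tag{2}$$

These functions of $(u,v,T)$ are positive for $v>0$. Differentiating the Gaussian density shows that they are locally Lipschitz there.

Let $W$ be another spin or $\eta$. By Gaussian integration by parts, one attempt at $x$ changes $W\cdot S_x$ on average by

$$n^{-1}\,W\cdot\big[g\,(h_x-uS_x)-\tfrac12\gamma S_x\big]+o(1),$$

and the mean square of the change is $O(1)$. For the scalar products divided by $n$, the accumulated martingale thus has variance $O(t/n)$. By Doob's inequality and Gronwall's lemma [14], they converge to the solution of the corresponding differential equations as long as $v$ stays positive. The order of the visits drops out, since only their frequencies enter.

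By uniqueness, the solution is translation invariant. Let $Q(\omega_k)$ be the Fourier transform of $S_x\cdot S_y/n-m^2$. With a dot denoting the derivative in the time $\tau=\int g\,dt$, we obtain

$$\dot Q=2T_e-2(\omega+\lambda)Q,\qquad \dot m=-\lambda m,\qquad \lambda=T_e-\langle\omega Q\rangle .\tag{3}$$

Here $Q(0)=1-m_0^2$ and $\langle Q\rangle+m^2=1$. The term $2T_e$ is fixed by $|S_x|^2=n$. Moreover,

$$u=\bar J-\langle\omega Q\rangle,\qquad v=\langle\omega^2Q\rangle-\langle\omega Q\rangle^2,\qquad \dot u=2(v-T_eu).$$

These are the Langevin equations of the spherical model, with $T$ replaced by a state-dependent temperature $T_e(u,v)$. By Gronwall's lemma, their solution on bounded time intervals is continuous in $T$, $m_0$ and the distribution of $\omega$. This defines the case $L=\infty$. The quantity $G=\exp(2\int_0^\tau\lambda)=(m_0/m)^2$ remains meaningful at $m_0=0$, where it describes the linear response.

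Detailed balance constrains $\varepsilon=T_e-T$. Given $\ell$, the density of $X$ times $e^{-X/2}$ equals $P_\ell(X)e^{-\chi X}$, where $P_\ell$ is even and positive and $\chi=(v-Tu)/2v$. From (2) and integration by parts,

$$g\varepsilon=\mathbb E[\ell^2e^{-X/2}\tilde a'(X)],\qquad g\dot u=-2T\,\mathbb E[Xa(X)].$$

Folding the integrals onto $X>0$ gives

$$g\varepsilon=2\,\mathbb E\,\ell^2\!\int_0^\infty(-\tilde a')P_\ell\sinh\chi X\,dX,\qquad g\dot u=4T\,\mathbb E\!\int_0^\infty X\tilde aP_\ell\sinh\chi X\,dX .\tag{4}$$

Both have the sign of $\chi$. On compact subsets of $v>0$, the first is $O(|\chi|)$, because it is Lipschitz and vanishes at $\chi=0$. The second is at least $c|\chi|$ in modulus. Hence

$$\varepsilon\dot u\ge0,\qquad|\varepsilon|\le C|\dot u| .\tag{5}$$

Throughout, $c$ and $C$ are positive constants, uniform in large $L$, in $m_0$, and in $T$ near $T_c$.

Put $w=\sqrt Q$ and $D=\langle\dot w^2\rangle+\dot m^2$. Multiplying $\dot w=T_e/w-(\omega+\lambda)w$ by $\dot w$ and using the constraint gives $D=T_e\langle\dot w/w\rangle+\dot u/2$. Therefore

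$$\frac{d}{d\tau}\Big[\frac{\langle\omega Q\rangle}{T}-\langle\ln Q\rangle\Big]=-\frac{2D}{T_e}-\frac{\varepsilon\dot u}{TT_e}\le-\frac{2D}{T_e}.\tag{6}$$

This step uses only the sign in (5), and it implies $-\langle\ln Q\rangle\le C$. Since $\ln Q\le Q$, also $-\langle\ln Q;E\rangle\le C+1$ for every set $E$.

Choose two separated intervals of $\omega$, each of weight at least $c$. By Jensen's inequality, $Q$ gives both a mass bounded away from zero. But $v$ is the variance of $\omega$ under the weight $Q$ together with a mass $m^2$ at $\omega=0$. Hence $v\ge c$ at all times.

The solution thus exists globally, $g$ and $T_e$ are bounded above and below, and $\lambda$ is bounded. Equation (3) then gives $Q\ge c$. Finally, (5) and $\dot u=-2\langle\omega w\dot w\rangle$ give

$$\varepsilon^2\le CD.\tag{7}$$

Consider now the earliest stage, at $L=\infty$ and $m_0\to0$. Initially $u=0$, $v=v_0$ and $\dot m/m=\bar J-T_e$. By (4), $T_e>T$, with $T_e\to T$ when the steps are scaled to zero. The mean-field criterion for initial growth, $T<\bar J$, is thus recovered for infinitesimal steps.

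For ME with reflections, $X=\kappa YY'$, with $Y,Y'$ independent standard normals and $\kappa=2\sqrt{v_0}/T$. In polar coordinates we find $\gamma=2+4I$ and $g=4I/T$, where

$$I=\mathbb E[Y^2e^{-X};X>0]=\frac1\pi\int_0^{\pi/2}\frac{d\psi}{(1+\kappa\sin\psi)^2}\le\frac1{2(1+\kappa)} .$$

The bound uses $\sin\psi\ge2\psi/\pi$. It follows that $T_e\ge T+\sqrt{v_0}$, so that for nearest-neighbor couplings

$$T_l^{ME}\le z-\sqrt z .\tag{8}$$

On the sc, bcc and fcc lattices this bound is $3.55$, $5.17$ and $8.54$, while Watson's integrals [15] give $T_c=3.96$, $5.74$ and $8.92$. On all three, the ME magnetization initially falls at $T_c$, as in the Ising model [9].

A contrasting algorithm, outside the class above, redraws each spin from its full conditional distribution. We call it complete HB and apply it in checkerboard order on a bipartite lattice, again for $L=\infty$ and $m_0\to0$.

Let $y=(1-\omega/\bar J)^2$ and $T'=T/\bar J$. For large $n$, the new spin is $p\,h_x/\bar J$ plus an isotropic transverse part of squared length $nT'p$. This follows from Laplace's method for its component along $h_x$. After $j$ half-sweeps, the sublattice updated last therefore obeys

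$$Q_{j+1}=p_j^2\,yQ_j+T'p_j,\qquad m_{j+1}=p_jm_j,\qquad p_j^2\langle yQ_j\rangle+T'p_j=1,\tag{9}$$

with $Q_0=1$.

We claim that $p_j$ strictly decreases at every temperature. The polynomials $\delta_j=Q_{j+1}-Q_j$ in $y$ satisfy $\delta_0=p_0^2(y-\langle y\rangle)$ and

$$\delta_j=p_j^2\,y\,\delta_{j-1}+(p_j^2-p_{j-1}^2)\,yQ_{j-1}+T'(p_j-p_{j-1}).$$

If $p_0>\dots>p_j$, induction shows that $\delta_j$ has a positive leading coefficient and that all its other coefficients are negative. By Descartes' rule it changes sign at a single $y_*>0$. As $\langle\delta_j\rangle=0$, we get $\langle y\delta_j\rangle=\langle(y-y_*)\delta_j\rangle>0$, and hence $p_{j+1}<p_j$.

Thus $\ln m_j$ is concave, and the profile has at most one extremum. It rises somewhere if and only if $p_0>1$, that is, below

$$T_l^{HB}=\bar J-v_0/\bar J ,\tag{10}$$

which is $z-1$ for nearest neighbors. ME with sufficiently short steps produces a rise at any given $T<z$. The temperature above which $m$ never rises therefore depends on the algorithm.

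At $T_c$ the late stage of (9) can also be determined. The distribution of $\bar J-\omega$ is symmetric, so $T'\langle(1-y)^{-1}\rangle=1$. With $G_j=(m_0/m_j)^2$, Eq. (9) reads

$$G_{j+1}Q_{j+1}=yG_jQ_j+T'\sqrt{G_jG_{j+1}} .$$

Consequently $I_j=T'G_j\big[\langle Q_j/(1-y)\rangle-\frac12\big]$ satisfies

$$I_j\ge\tfrac12T'G_j,\qquad I_j-I_{j+1}=\tfrac12T'G_j(1-1/p_j)^2 .\tag{11}$$

So $G_j$ is bounded. Since $p_j$ decreases, this forces $p_j>1$ for all $j$, and $m_j$ rises monotonically.

Next, $p_j^{-2j}\ge G_j\ge\langle y^j\rangle\ge cj^{-1-\alpha}$ gives $p_j-1=O(\ln j/j)$. By (11), $I_{j+1}\ge I_j[1-(1-1/p_j)^2]$, so $I_\infty>0$. With $\hat f(r)=\langle(1-ry)^{-1}\rangle$, summing the recursion gives

$$\Big[1-\frac{1+r}2\,T'\hat f(r)\Big]\sum_jG_jr^j=\hat f(r)\Big[I_0-\sum_j(I_j-I_{j+1})r^{j+1}\Big].$$

As $r\uparrow1$, the right side tends to $I_\infty/T'$. On the left, $T'\hat f(r)=T_c\,r^{-1/2}\langle(\omega+s)^{-1}\rangle$ with $s=\bar J(r^{-1/2}-1)$. For $L=\infty$ and $s\to0$,

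$$\frac1{T_c}-\Big\langle\frac1{\omega+s}\Big\rangle\simeq c_1s^\alpha,\qquad c_1=\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\,\frac1{\Omega(\Omega+1)} .\tag{12}$$

The left bracket is therefore asymptotic to a positive multiple of $(1-r)^\alpha$. Karamata's theorem for monotone sequences [16] yields $G_j\simeq\mathrm{const}\cdot j^{\alpha-1}$, with a positive constant. This proves (1) for complete HB, with $\theta=(1-\alpha)/2$.

We return to the general class (3) and to the collapse of whole profiles. Let $b\to\infty$, with either $b=L^\sigma$ or $L=\infty$, in such a way that

$$b^\alpha(T/T_c-1)\to\tilde T,\qquad b\,m_0^2\to\tilde m^2\ge0 .$$

For $L=\infty$ put $\mathcal Y(s)=c_1s^\alpha$. For $b=L^\sigma$ put

$$\mathcal Y(s)=\sum_{j\in\mathbb Z^d}\Big[\int_{j+[-\frac12,\frac12]^d}\frac{d^dq}{\Omega(2\pi q)}-\frac1{\Omega(2\pi j)+s}\Big].$$

Let $Z=T_c\mathcal Y-\tilde T$, and define $\mathcal V$ by $\int_0^\infty e^{-2s\tilde t}\,\mathcal V(\tilde t)\,d\tilde t=1/[2T_cZ(s)]$ for large $s$. None of these objects involves the algorithm. Our main result is the following.

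*For each algorithm in the class and each lattice there are constants $A,\gamma_c\in(0,\infty)$ such that, at times $t=2T_c\,b\,\tilde t/\gamma_c$,*

$$b^{1-\alpha}\Big[\frac{m_0}{m(t)}\Big]^2\longrightarrow A\,\mathcal V(\tilde t)+2T_c\,\tilde m^2\int_0^{\tilde t}\mathcal V,\tag{13}$$

*locally uniformly in $\tilde t>0$. The function $\mathcal V$ is positive. The constant $\gamma_c$ is the mean accepted squared step in critical equilibrium, and $A$ is given by (19). Neither depends on $\tilde T$, $\tilde m$ or the system size.*

The proof has four steps. The first three show that $T_e$ approaches $T$ fast enough, and the fourth shows that the transient only renormalizes $A$. We fix an arbitrary $B$ and consider $\tau\le Bb$. Constants may now depend on $B$, $\tilde T$ and $\tilde m$, but not on $b$.

First, we need two static estimates. Counting wave vectors gives, for bounded $x>0$,

$$cx^{1+\alpha}\le\langle1;\omega\le x\rangle\le C(x+1/b)^{1+\alpha}.\tag{14}$$

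Now let $\zeta(s)=1-T\langle(\omega+s)^{-1}\rangle$, and compare the sum over $k=2\pi j/L$ with the integral. By the midpoint rule, a cell $j\ne0$ contributes an error $O(b^{-\alpha}|j|^{-\sigma-2})$. This is summable, because $d<\sigma+2$. For $s\ge1/b$ the central cell contributes $O(b^{-\alpha})$.

Together with (12), this shows that for $\mu=K/b$, with $K$ a large constant,

$$cs^\alpha\le\zeta(s)\le Cs^\alpha\quad(\mu\le s\le2),\qquad b^\alpha\zeta(s/b)\to Z(s).\tag{15}$$

The limit follows by dominated convergence, since the terms in $\mathcal Y$ and their lattice versions are $O(|j|^{-\sigma-2}+|j|^{-2\sigma})$.

Second, we show that the free energy controls the distance from equilibrium. Let $w_*^2=T/(\omega+\mu)$ and $R=Q/w_*^2$, and define

$$F=\langle R-1-\ln R\rangle+\mu m^2/T,\qquad\Delta^2=\langle(w-w_*)^2\rangle+m^2,\qquad x=\max\big(F^{1/(1+\alpha)},\mu\big).$$

The functional $F\ge0$ differs from the one in (6) by a constant. Hence $\dot F\le-cD$, and $F(0)\le C$.

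Because $(\sqrt R-1)^2\le R-1-\ln R$, the modes with $\omega>x$ contribute at most $TF/x\le Tx^\alpha$ to $\Delta^2$. By the constraint, the rest of $\Delta^2$ is at most

$$\langle w_*^2+Q;\omega\le x\rangle+m^2=2\langle w_*^2;\omega\le x\rangle+\zeta(\mu)+\langle w_*^2(1-R);\omega>x\rangle .$$

The first two terms are $O(x^\alpha)$ by (14) and (15). In the last we use $1-R\le2(1-\sqrt R)$ and the Schwarz inequality. This bounds it by $2\langle w_*^4;\omega>x\rangle^{1/2}F^{1/2}\le Cx^{(\alpha-1)/2}F^{1/2}\le Cx^\alpha$. Thus $\Delta^2\le Cx^\alpha$.

Third, we bound the dissipation from below by an inequality of Łojasiewicz type. Let

$$\rho=T/w-(\omega+\lambda)w=\dot w-\varepsilon/w .$$

By (7) and $Q\ge c$, we have $\langle\rho^2\rangle\le CD$. If $\lambda<0$, then for $\omega\le|\lambda|/2$ we have $\rho\ge T/w+|\lambda|w/2$, and so $\rho^2\ge2T|\lambda|$. With (14) this gives $-\lambda\le CD^{1/(2+\alpha)}$.

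As a function of $(w,m)$, $F$ is convex and vanishes at $(w_*,0)$. Therefore

$$\begin{aligned}TF&\le2\big\langle[(\omega+\mu)w-T/w]\,(w-w_*)\big\rangle+2\mu m^2\\&=-2\langle\rho\,(w-w_*)\rangle-2m\dot m+(\mu-\lambda)\,[\Delta^2+\zeta(\mu)],\end{aligned}$$

where the equality uses the constraint. Since $\zeta(\mu)\ge0$, the preceding bounds give

$$F\le C\big[D^{1/2}x^{\alpha/2}+(\mu+D^{1/(2+\alpha)})\,x^\alpha\big].$$

Whenever $x/\mu$ exceeds a sufficiently large constant, $F=x^{1+\alpha}$ and the term with $\mu$ can be absorbed on the left. Then $D\ge cx^{2+\alpha}$, and so $\dot x\le-cx^2$. As $x$ never increases, it follows that $x\le C/(1+\tau)$ for $\tau\le Bb$. By (7),

$$\int_\tau^\infty\varepsilon^2\,d\tau'\le CF(\tau)\le C(1+\tau)^{-1-\alpha}.\tag{16}$$

Moreover, $\Delta\to0$ when $\tau$ and $b$ are large. Hence $(u,v)$ approaches its critical equilibrium value $\big(\bar J-T_c,\;T_c(\bar J-T_c)\big)$. There $\chi=0$ and $g=\gamma_c/2T_c$, which gives $t=2T_c\tau/\gamma_c+o(b)$.

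Fourth, we solve for $G$. Put $f(\tau)=\langle e^{-2\omega\tau}\rangle$, and let $*$ denote convolution in time. Integrating (3) and imposing the constraint gives

$$G=m_0^2+(1-m_0^2)f+2f*(T_eG).$$

Let $V$ solve $V=f+2Tf*V$, the Volterra equation of the Langevin problem [7]. Then

$$G=(1-m_0^2)V+m_0^2\Big(1+2T\int_0^\tau V\Big)+2V*(\varepsilon G).\tag{17}$$

We have $V=\langle e^{-2\tau\mathcal L}1\rangle$, with the symmetric operator $\mathcal L\psi=\omega\psi-T\langle\psi\rangle$. The Schwarz inequality and $\zeta(\mu)\ge0$ give $\mathcal L\ge-\mu$, so $e^{-2\mu\tau}V$ is a positive mixture of nonincreasing exponentials. For $s\ge\mu$, therefore,

$$\tau e^{-2s\tau}V(\tau)\le\int_0^\infty e^{-2s\tau'}V(\tau')\,d\tau'=\frac{1-\zeta(s)}{2T\zeta(s)} .$$

Taking $s=\mu+1/\tau$ for $\tau\ge1$ shows that $V\le C\varphi$ on $[0,Bb]$, where $\varphi(\tau)=(1+\tau)^{\alpha-1}$.

By (15) and the continuity theorem for Laplace transforms [16], $b^{1-\alpha}V(b\tilde t)\to\mathcal V(\tilde t)$. The mixture property makes this convergence locally uniform and the limit positive.

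The key estimate for the last term of (17) is

$$\int_{\tau_1}^\tau\varphi(\tau-s)\,|\varepsilon(s)|\,\varphi(s)\,ds\le C\tau_1^{-1/2}\varphi(\tau),\qquad1\le\tau_1\le\tau\le Bb.\tag{18}$$

For $s\le\tau/2$ we use $\varphi(\tau-s)\le C\varphi(\tau)$. By (16) and the Schwarz inequality, an interval $[s,2s]$ contributes at most $Cs^{\alpha/2-1}$ to $\int|\varepsilon|\varphi$. The dyadic sum is then $O(\tau_1^{-1/2})$. For $s\ge\tau/2$ we use $\varphi(s)\le C\varphi(\tau)$. The remaining integral is at most $C(\int_0^\tau\varphi^2)^{1/2}\tau^{-(1+\alpha)/2}\le C\tau^{-1/2}$. This proves (18).

Let $M$ be the maximum of $G/\varphi$ on $[0,Bb]$. The first two terms of (17) are $O(\varphi)$, since $bm_0^2$ is bounded. On $[0,\tau_1]$, $G$ is bounded because $\lambda$ is. Hence $M\le C(\tau_1)+C\tau_1^{-1/2}M$, and a large fixed $\tau_1$ bounds $M$ independently of $b$.

Now multiply (17) by $b^{1-\alpha}$, set $\tau=b\tilde t$, and split the convolution at an arbitrary $\tau_1$. The part $s>\tau_1$ is $O(\tau_1^{-1/2})$ by (18). On $[0,\tau_1]$ the pair $(\varepsilon,G)$ converges to $(\varepsilon_c,G_c)$, the solution for $L=\infty$, $T=T_c$ and $m_0=0$. Letting first $b\to\infty$ and then $\tau_1\to\infty$ gives (13), with

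$$A=1+2\int_0^\infty\varepsilon_c\,G_c\,d\tau .\tag{19}$$

The integral converges absolutely, since (16) and $G_c\le C\varphi$ hold at all times for the critical solution.

It remains to exclude $A=0$. For the critical solution let $\mathcal I=T_cG_c\langle Q/\omega\rangle$. Equation (3) gives $\mathcal I(0)=1$ and $\dot{\mathcal I}=2\varepsilon_cG_c$, so $A=\mathcal I(\infty)$. Since $\omega\le2\bar J$ and $\langle Q\rangle=1$, we have $G_c\le2\bar J\mathcal I/T_c$. Therefore

$$A\ge\exp\Big(-\frac{4\bar J}{T_c}\int_0^\infty|\varepsilon_c|\,d\tau\Big)>0,$$

where the integral is finite by (16) and a dyadic sum. This completes the proof.

For $L=\infty$ and $T=T_c$ the Laplace transform inverts to $\mathcal V=(2\tilde t)^{\alpha-1}/[T_c^2c_1\Gamma(\alpha)]$. For $t\to\infty$ with $m_0^2t$ bounded, (13) becomes

$$m(t)\simeq m_0\Big[\frac{T_c^2c_1\Gamma(\alpha)}{A}\Big]^{1/2}\Big(\frac{\gamma_ct}{T_c}\Big)^{\theta}\Big[1+\frac{m_0^2\gamma_ct}{\alpha A}\Big]^{-1/2},\qquad\theta=1-\frac d{2\sigma}.\tag{20}$$

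The exponent and the form of this function are those known for Langevin dynamics [1,6], and they now hold for the Monte Carlo algorithms themselves. In particular, the initial drop implied by (8) is followed by the power law (1), as observed in Ref. [9].

In general, (13) shows that a change of algorithm only rescales $t$ through $\gamma_c$ and $m_0$ through $A^{-1/2}$. For small $\tilde m$ this is a rescaling of the two axes, the operation used for the collapse in Ref. [9]. For finite-range couplings $\Omega$ is a quadratic form. The lattice type then enters only through scale factors and through the shape of the torus in the metric defined by $\Omega$.

In summary, we have proved macroscopic universality of the short-time regime for a broad class of Monte Carlo algorithms at $n=\infty$, including the dependence on system size, temperature and initial magnetization. For complete heat-bath updating in checkerboard order we proved the same power law for the linear response of the infinite system. The early stages differ even in the sign of the initial change of $m$, and the limiting temperatures depend on the algorithm. The corresponding universality theorem for finite $n$, including the Ising model, remains open.

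---

[1] H. K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[2] B. Zheng, Int. J. Mod. Phys. B **12**, 1419 (1998).

[3] P. Calabrese and A. Gambassi, J. Phys. A **38**, R133 (2005).

[4] L. Moueddene and M. Henkel, *Short-time dynamics in phase-ordering kinetics*, arXiv:2511.00498.

[5] H. W. Diehl and U. Ritschel, J. Stat. Phys. **73**, 1 (1993).

[6] Y. Chen et al., *The short-time behavior of kinetic spherical model with long-ranged interactions*, cond-mat/9911198.

[7] C. Godrèche and J. M. Luck, J. Phys. A **33**, 9141 (2000).

[8] K. Okano, L. Schülke, K. Yamagishi, and B. Zheng, Nucl. Phys. B **485**, 727 (1997).

[9] U. Ritschel and P. Czerner, *Microscopic Non-Universality versus Macroscopic Universality in Algorithms for Critical Dynamics*, cond-mat/9609119.

[10] L. L. Bonilla, F. G. Padilla, G. Parisi, and F. Ritort, cond-mat/9508004 and cond-mat/9602147.

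[11] G. O. Roberts, A. Gelman, and W. R. Gilks, Ann. Appl. Probab. **7**, 110 (1997).

[12] O. F. Christensen, G. O. Roberts, and J. S. Rosenthal, J. R. Stat. Soc. B **67**, 253 (2005); B. Jourdain, T. Lelièvre, and B. Miasojedow, Ann. Appl. Probab. **25**, 2263 (2015); J. Kuntz, M. Ottobre, and A. M. Stuart, arXiv:1405.4896. These works treat nonstationary initial states.

[13] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989). We use only the single-spin reflection, not the cluster construction.

[14] T. G. Kurtz, J. Appl. Probab. **7**, 49 (1970).

[15] G. N. Watson, Q. J. Math. **10**, 266 (1939). The values are $z/T_c=1.5164$, $1.3932$ and $1.3447$.

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XIII.1 and XIII.5. We use two statements. Convergence of Laplace transforms on a half-line implies vague convergence of the underlying positive measures. For monotone $G_j\ge0$ and $\alpha>0$, the relation $\sum_j G_jr^j\simeq C(1-r)^{-\alpha}$ as $r\uparrow1$ implies $G_j\simeq Cj^{\alpha-1}/\Gamma(\alpha)$.
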